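# Symmetry-resolved Page curves of fermionic Gaussian states at finite size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetry-resolved Page curve of random fermionic Gaussian states is known at leading order in the system size $L$, under a self-averaging assumption. We derive a closed finite-size formula for it and prove an error bound that holds simultaneously for all sizes, fillings, bipartitions and charge sectors. In the thermodynamic limit, it proves the known volume law and the numerically observed logarithmic correction, and gives the constant term with an error $O(1/L)$. We also prove that the entropy of a sector has Gaussian fluctuations of order one, and compute their variance in closed form. Finally, we obtain the logarithmic and constant terms of all symmetry-resolved Rényi entropies.

## I. Introduction

Take a random state of $M$ free fermions in $L$ modes, and measure the number of particles in $\ell$ of the modes. If the outcome is $Q$, how much entanglement is left between these modes and the others?

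Without the measurement, this is the free-fermion version of Page's problem [1], and it is well understood. The volume law was found in Refs. [2,3], the exact average in Refs. [4,5], and the exact variance in Ref. [6]. These calculations rely on the entropy being a sum over single-particle eigenvalues.

The entanglement left after the measurement is the symmetry-resolved (SR) entropy [7,8]. Its subleading terms have been studied in critical free-fermion chains [9,10]. For Haar-random states with a conserved charge, the problem reduces to Page's in each sector [11,12], see also Ref. [13]. For Gaussian states it does not, and the SR entropy is not a sum over eigenvalues either.

The closest work to ours is that of Murciano, Calabrese and Piroli [12]. Assuming that ensemble averages can be exchanged with logarithms, they derived the leading term $Ls_1(q)$ of the average at fixed $\xi=\ell/L$, $m=M/L$ and $q=Q/L$. Their numerical data indicated a correction $-\frac12\ln L$, and the constant term was left as a fitting parameter. We are not aware of a later proof of their formula, or of analytic results on its corrections or on the fluctuations.

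Here we obtain all three. The average is given in Eqs. (27) and (28), and the variance and limiting distribution in Eqs. (31) and (32). The error bounds involve a single absolute constant. They therefore also cover the tails of the charge distribution, dilute systems, small subsystems, and the lines $\xi=m$ and $\xi=1-m$, where the single-particle spectrum has a hard edge.

We build on several known ideas: the comparison of canonical and grand-canonical ensembles [14,15], the relation between entropy and counting statistics [16], and the loop equations of random-matrix theory [17,18]. The latter were used for moment bounds in Ref. [19], and a Stein-type approach to the central limit theorem was developed in Ref. [20]. We derive the versions we need, since they must be uniform in all parameters.

Section II fixes the notation and Sec. III contains the derivations. We conclude in Sec. IV, and some computations are collected in Appendix A.

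## II. Symmetry-resolved entanglement entropy

We consider the Gaussian state whose correlation matrix is a Haar-random projector of rank $M$ on $\mathbb C^L$. Let $\rho_A$ be the state of the first $\ell$ modes, and $\Pi_Q$ the projector onto $Q$ particles in these modes. We set
$$\rho_A(Q)=\frac{\Pi_Q\rho_A}{{\rm tr}[\Pi_Q\rho_A]},\qquad S_\alpha(Q)=\frac{\ln{\rm tr}\,\rho_A(Q)^\alpha}{1-\alpha}.$$
We write $S=S_1(Q)$ for the von Neumann limit, and $\mathbb E$ for the Haar average at fixed $Q$.

A sector is specified by the numbers of particles and holes on the two sides of the cut. We order them as
$$\{a,d\}=\{Q,\ L-\ell-M+Q\},\quad \{b,c\}=\{\ell-Q,\ M-Q\},\quad a\le d,\quad b\le c. \tag{1}$$
The correlation matrix restricted to $A$ has $(\ell+M-L)_+$ eigenvalues equal to $1$ and $(\ell-M)_+$ equal to $0$. The other $k=a+b$ eigenvalues have the Jacobi density [5,21]
$$P(\lambda)\propto\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_j\lambda_j^{c-b}(1-\lambda_j)^{d-a}. \tag{2}$$
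The corresponding modes hold $a$ of the $Q$ particles. With $u_j=\ln[\lambda_j/(1-\lambda_j)]$, the nonzero eigenvalues of $\rho_A(Q)$ are proportional to $\exp\sum_{j\in I}u_j$, where $I$ runs over the $a$-element subsets of $\{1,\dots,k\}$. The entropy vanishes if $a=0$ or $b=0$, so we assume $a,b\ge1$.

Our results are expressed through
$$\frac1V=\frac1a+\frac1b+\frac1c+\frac1d,\qquad f=V\Big(\frac1c+\frac1d\Big),\qquad \nu=V\Big(\frac1b+\frac1d\Big), \tag{3}$$
$$K=\frac{c+d}{ad-bc}\Big[a(b+d)\ln\Big(1+\frac bd\Big)-b(a+c)\ln\Big(1+\frac ac\Big)\Big], \tag{4}$$
and the derivative $\partial=\partial_a+\partial_d-\partial_b-\partial_c$ with respect to the charge. The singularity of $K$ at $ad=bc$ is removable. Errors are measured by
$$R=\min(a+d,\ b+c)=\min(L-\ell-M+2Q,\ \ell+M-2Q). \tag{5}$$

Constants denoted by $C$, or implicit in $O(\cdot)$ and $\asymp$, never depend on $L,\ell,M,Q$. They may depend on the order $p$ of a norm $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$, on the order of a derivative, and on the width of a complex strip. Primes denote derivatives with respect to the chemical potential $w$ introduced below.

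## III. Random fermionic Gaussian states

### A. SR entanglement from a local limit theorem

In this subsection the $u_j$ are arbitrary fixed numbers. Let $n(x)=1/(1+e^{-x})$ and $h(y)=-y\ln y-(1-y)\ln(1-y)$. With $n_j=n(u_j+w)$ and $v_j=n_j(1-n_j)$, define
$$N(w)=\sum_jn_j,\quad W=N'=\sum_jv_j,\quad G=\sum_jh(n_j),\quad H=\frac12+\frac12\Big(\frac{G'}W\Big)'.$$
Since $G'=-\sum_j(u_j+w)v_j$, we have
$$H=\frac1{2W^2}\sum_{i,j}v_iv_j(u_i-u_j)(n_i-n_j), \tag{6}$$
in which every term is nonnegative.

We now evaluate everything at the point $\hat w$ where $N(\hat w)=a$. The spectrum of $\rho_A(Q)$ is the law of independent Bernoulli variables with means $n_j$, conditioned on their sum being $a$. Let $\mathcal P$ be the probability of this condition, and write the conditional means as $n_j+v_jy_j$. Then $\sum_jv_jy_j=0$ and
$$S=G+\ln\mathcal P-\sum_ju_jv_jy_j. \tag{7}$$
With $\varphi_l(\theta)=e^{-i\theta n_l}(1-n_l+n_le^{i\theta})$, Fourier inversion gives
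$$\mathcal P=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\prod_l\varphi_l,\qquad y_i-y_j=(n_i-n_j)\Gamma_{ij},$$
$$\Gamma_{ij}=\frac1{\mathcal P}\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,4\sin^2(\theta/2)\,e^{i\theta(1-n_i-n_j)}\prod_{l\ne i,j}\varphi_l\qquad(i\neq j).$$

On the whole range $|\varphi_l|\le e^{-2v_l\theta^2/\pi^2}$. For $|\theta|\le1$, the real part of $\ln\varphi_l$ is $-v_l\theta^2/2+O(v_l\theta^4)$ and the imaginary part is $O(v_l|\theta|^3)$. Both integrals are real, so the total phase, which is $O(|\theta|+W|\theta|^3)$, enters only through its cosine. For large $W$, Gaussian integration then yields
$$\mathcal P=\frac{1+O(1/W)}{\sqrt{2\pi W}},\qquad \Gamma_{ij}=\frac1W+O\Big(\frac1{W^2}\Big). \tag{8}$$
These estimates also hold for bounded $W$. Indeed, if a sum of independent Bernoulli variables has an integer mean, this mean is its mode [22]. Chebyshev's inequality then bounds $\mathcal P$ from below.

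Symmetrizing the sum in Eq. (7), and using the positivity of the terms in Eq. (6), we find
$$\sum_ju_jv_jy_j=\frac1{2W}\sum_{i,j}v_iv_j(u_i-u_j)(n_i-n_j)\Gamma_{ij}=H+O(H/W).$$

To compute $\ln\mathcal P$, we interpolate along $n_j(t)=a/k+t(n_j-a/k)$. The variance along the path is $W_t=W_0-t^2(W_0-W)$, with $W_0=ab/k\ge W$. Since $\partial\ln\mathcal P/\partial n_j=y_j$,
$$\frac{d\ln\mathcal P}{dt}=\frac t{2k}\sum_{i,j}(n_i-n_j)^2\,\Gamma_{ij}(t)=t(W_0-W)\Big[\frac1{W_t}+O\Big(\frac1{W^2}\Big)\Big].$$
At $t=0$ the sum is binomial, so $\ln\mathcal P=\ln\binom ka-kh(a/k)$. Altogether, for every spectrum,
$$S=\ln\binom ka+G-kh\Big(\frac ak\Big)-\frac12\ln\frac W{W_0}-H+O\Big(\frac{W_0-W}{W^2}+\frac HW\Big). \tag{9}$$

All the functions in Eq. (9) are determined by $N(w)$, because
$$G(w)=\int_{\mathbb R}ds\,\kappa(s)W(w+s),\qquad \kappa(s)=-\ln(1-e^{-|s|}). \tag{10}$$
To check this, note that the Fourier transforms of $dn/dx$ and $\kappa$ are $\pi t/\sinh\pi t$ and $(\pi t\coth\pi t-1)/t^2$. Their product is the transform of $h(n(x))$, since $dh(n(x))/dx=-x\,dn/dx$.

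### B. The limiting charge profile

We will show that $N(w)$ is close to a deterministic function $N_*(w)=a+x$. Here $x\in(-a,b)$ solves
$$e^w=\frac{P_+(x)}{P_-(x)},\qquad P_+=(a+x)(d+x),\quad P_-=(b-x)(c-x). \tag{11}$$
This is the relation between charge and chemical potential found in Ref. [12]. We write $a_w,d_w,b_w,c_w$ for the four factors, and $f_w,\nu_w,R_w$ for the corresponding values of the quantities in Eqs. (3) and (5). The point $x=0$ is $w_0=\ln(ad/bc)$.

Define $W_*,G_*,H_*$ from $N_*$ as above, using Eq. (10) for $G_*$. Then $1/W_*=1/a_w+1/b_w+1/c_w+1/d_w$, so $W_*(w_0)=V$. In Appendix A1 we show that
$$G_*(w_0)=kh(a/k)+K,\qquad H_*(w_0)=\tfrac12(f+V\partial^2K)\in[\tfrac12f,\tfrac32f]. \tag{12}$$

We also need some elementary bounds. First,
$$\tfrac14\min(a_w,b_w)\le W_*\le\min(a_w,\,b_w,\,R_w/4). \tag{13}$$
Hence the logarithms of $a_w,b_w,c_w,d_w,W_*$ are $1$-Lipschitz in $w$. Those of $a_w+d_w$ and $R_w$ are $\frac12$-Lipschitz. Moreover $|W_*^{(j)}|\le CW_*$, because $W_*^{(j)}/W_*$ is a polynomial in the bounded ratios $W_*/a_w,\dots,W_*/d_w$.

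The map $\lambda_j\to1-\lambda_j$ exchanges $(a,d)$ with $(b,c)$ and preserves $S$ and our final formulae. We may thus assume $a\le b$. Setting $r=a/R$, we have
$$V\asymp a,\qquad \nu\asymp a/\min(b,d),\qquad f\le4r,\qquad r\le4\nu. \tag{14}$$
We have $W_*(w_0+s)\le ae^{|s|}$. Using $W_*\le\min(k,a_w+d_w)$, we also have $W_*(w_0+s)\le Ca\nu^{-1}e^{|s|/2}$. The geometric mean of the two bounds with weights $7/8$ and $1/8$ is integrable against $\kappa$. Therefore
$$|G_*^{(j)}(w)|\le Ca\nu^{-1/8}\qquad\text{on } J=[w_0-1,w_0+1]. \tag{15}$$

### C. The loop-equation approach

We now control $D=N-N_*$. Let $z=e^w$, with $|{\rm Im}\,w|\le\theta<\pi$, and define
$$\Phi(y)=y(y+d-a)-z(k-y)(a+c-y),\qquad \chi_j=n_j+z(1-n_j)=\frac z{1-\lambda_j+z\lambda_j}.$$
In the variables $u_j$, the density (2) decays exponentially, and its logarithmic derivative is
$$\sum_{i\ne j}\coth\frac{u_j-u_i}2+a+c-L\lambda_j.$$
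We have $\lambda_j\chi_j=n_j$ and $(n_i-n_j)\coth\frac{u_i-u_j}2=n_i(1-n_j)+n_j(1-n_i)$. The divergence of the vector field $(\chi_j)$ with respect to this density is therefore
$$(1-z)W+(1-z)[N(k-N)-W]+(a+c)[N+z(k-N)]-LN=-\Phi(N).$$
Integration by parts gives, for bounded $F$ with bounded continuous gradient,
$$\mathbb E[\Phi(N)F]=\mathbb E\sum_j\chi_j\,\partial_{u_j}F. \tag{16}$$

By Eq. (11), $\Phi(N_*)=0$. Write $\Phi_y=d\Phi/dy$ and $\Lambda=\Phi_y(N_*)$. For real $w$,
$$\Lambda=a_w+d_w+z(b_w+c_w)\ge(1+z)R_w.$$
Its square is the discriminant of $\Phi$,
$$\Lambda^2=(d-a)^2+2Bz+(c-b)^2z^2,\qquad B=(d-a)(k+a+c)+2k(a+c).$$
Since $B>(d-a)(c-b)$, this factorizes into two affine functions of $z$ with nonnegative coefficients. So $\Lambda$ extends analytically to the strip, has argument between $0$ and ${\rm Im}\,w$, and satisfies $|\Lambda(w)|\asymp\Lambda({\rm Re}\,w)$. The function $N_*=2zk(a+c)/[d-a+z(k+a+c)+\Lambda]$ extends analytically as well.

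As $\Phi$ is quadratic,
$$\Phi(N)=\tfrac12[\Phi_y(N)+\Lambda]D=\Lambda(D-\epsilon D^2),\qquad \epsilon=\frac{z-1}\Lambda,\quad |\epsilon|\le\frac C{R_{{\rm Re}\,w}}. \tag{17}$$

The key observation is that
$$\Phi_y(N)=2\sum_j\chi_j+(d-a)+z(c-b),$$
and that every term here has argument between $0$ and ${\rm Im}\,w$, like $\Lambda$. These terms therefore cannot cancel. The moduli of $\chi_j$ and $v_j$ are comparable to their values at ${\rm Re}\,w$.

Take $F=\bar D|D|^{2p-2}$ in Eq. (16), with $p$ a positive integer. Multiplying by $e^{-i\,{\rm Im}\,w/2}$ and taking real parts, we get
$$\mathbb E\big[\omega|D(w)|^{2p}\big]\le C\,\mathbb E\Big[|D(w)|^{2p-2}\sum_j\chi_jv_j\Big]. \tag{18}$$
Here $\omega=\Phi_y(N)+\Lambda$, $\chi_j$ and $v_j$ are all evaluated at ${\rm Re}\,w$.

At real points $\sum_j\chi_jv_j\le\omega$, so induction gives $\mathbb E[\omega|D|^{2p}]\le C\,\mathbb E\omega$. Also, $\Phi_y(N)^2=\Lambda^2+4(1-z)\Phi(N)$ and $\mathbb E\Phi(N)=0$, which imply $\mathbb E\omega\le2\Lambda$. Since $\omega\ge\Lambda$, we conclude that throughout the strip
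$$\|D(w)\|_p\le C,\qquad |\mathbb ED(w)|=|\epsilon\,\mathbb ED^2|\le C\,\frac{e^{|s|/2}}R\|D(w)\|_2^2, \tag{19}$$
where $s={\rm Re}\,w-w_0$.

When $r$ is small we need a better bound. Define
$$T(w_1,w_2)=\frac{\sum_j\chi_j(w_1)v_j(w_2)}{\Lambda(w_1)}=\frac1{\Lambda(w_1)}\partial_{w_2}\Big[N(w_2)+(e^{w_1}-1)\frac{N(w_1)-N(w_2)}{e^{w_1-w_2}-1}\Big]. \tag{20}$$
Let $\Sigma$ be the last expression with $N_*$ in place of $N$. Appendix A2 shows that $\Sigma(w,w)=f_w(1-f_w)\nu_w(1-\nu_w)$.

Suppose that $\|D(w)\|_p\le C\beta({\rm Re}\,w)$ on the strip, for a function $\beta$ with $1$-Lipschitz logarithm. The difference $T-\Sigma$ is linear in $D$, and its singularity at $w_1=w_2$ is removable. Cauchy's estimates then give, at real points,
$$\|\partial_{w_1}^i\partial_{w_2}^j(T-\Sigma)\|_p\le C\,\frac{\beta(w_1)+\beta(w_2)}{R_{w_1}}. \tag{21}$$

Equation (18) and Hölder's inequality imply $\|D(w)\|_{2p}^2\le C\|T({\rm Re}\,w,{\rm Re}\,w)\|_p$. We use this twice. First take $\beta=1$, together with $\Sigma(w,w)\le4W_*/R_w$. Then take for $\beta$ the resulting bound, together with $\Sigma(w,w)\le Cr\nu$ for $|s|\le3$ and Eq. (14). The two results are
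$$\|D(w)\|_p\le Cr^{1/2}e^{3|s|/4},\qquad \|D(w)\|_p\le Cr^{1/2}\nu^{1/4}\quad(|s|\le3). \tag{22}$$
By Cauchy's formula, the bounds on $\|D\|_p$ and $\mathbb ED$ carry over to derivatives.

### D. Finite-size SR Page curves

Let $\Delta G=G-G_*$, and set
$$A_1=\sum_{j=0}^4\sup_J|D^{(j)}|,\qquad A_2=\sum_{j=0}^4\sup_J|\Delta G^{(j)}|.$$
Each supremum is bounded by integrals of the function and of its derivative. Equations (10) and (22) thus give
$$\|A_1\|_p\le Cr^{1/2}\nu^{1/4},\qquad \|A_2\|_p\le Cr^{1/2}. \tag{23}$$

The event $\mathcal G=\{A_1\le a/30\}$ fails with probability at most $CR^{-p}$, for every $p$. In Appendix A3 we show that $\|S\|_p\le CR^2$. The deterministic terms below are also $O(R^2)$. Hence the complement of $\mathcal G$ contributes $O(1/R)$ to all the estimates that follow.

On $\mathcal G$, we interpolate through $N_t=N_*+tD$ and $G_t=G_*+t\Delta G$, for $0\le t\le1$. On $J$ we have $W_*\ge a/(4e)$. So $N_t'\asymp a$ there, and $N_t(w_t)=a$ has a unique solution $w_t\in J$, which moves from $w_0$ to $\hat w$. Implicit differentiation gives
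$$\dot w_t=-D/N_t'=O(A_1/a),\qquad \ddot w_t=O(A_1^2/a^2).$$

Apply Taylor's formula in $t$ to each of the four quantities $G$, $W$, $a\ln W$ and $aH$ at $\hat w$. By Eq. (15), each is the sum of three parts:

1. Its starred value at $w_0$.
2. A linear combination of the $\Delta G^{(j)}(w_0)$, with coefficients $O(1)$, and of the $D^{(j)}(w_0)$, with coefficients $O(\nu^{-1/8})$. By Eqs. (19), (22) and (14), this part has mean $O(1/R)$ and norms $O(r^{1/2})$.
3. A remainder $O\big(A_1(A_2+\nu^{-1/8}A_1)/a\big)$. By Eq. (23), its norms are $O(r/a)=O(1/R)$.

For $G$, the linear part is $X=\mathcal L[D]$, where
$$\mathcal L[\phi]=\int ds\,\kappa(s)\phi'(w_0+s)-g\,\phi(w_0),\qquad g=\frac{G_*'(w_0)}V=\ln\frac ba+\partial K. \tag{24}$$

It remains to estimate the error term in Eq. (9). On $\mathcal G$ we have $W\asymp a$. The quantities $W_0-W$ and $H$ are nonnegative, so only their means are needed to bound their $L^1$ norms. Their starred values are $fW_0=O(a^2/R)$ and $H_*=O(a/R)$. By the decomposition above, the error term on $\mathcal G$ has $L^1$ norm $O(1/R)$ and $L^2$ norm $O(r^{1/2}/a)$.

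Let $\mathcal S$ be the explicit part of Eq. (9), evaluated on the starred functions at $w_0$. We have shown that $S=\mathcal S+X+Y$, where
$$|\mathbb EX|+|\mathbb EY|\le C/R, \tag{25}$$
$$\|X\|_2\le Cr^{1/2},\qquad \|Y\|_2\le Cr^{1/2}/a. \tag{26}$$
Inserting Eq. (12) and $V/W_0=1-f$, we obtain our first main result. **Define**
$$\boxed{\ \mathcal S=\ln\binom{a+b}a+K-\frac12\ln(1-f)-\frac12\big(f+V\partial^2K\big).\ } \tag{27}$$
**There is an absolute constant $C$ such that, for all $L,\ell,M,Q$ with $a,b\ge1$,**
$$\big|\mathbb E[S_1(Q)]-\mathcal S\big|\le\frac CR. \tag{28}$$

Since $R\ge\min(|M-\ell|,|L-M-\ell|)$, the error is $O(1/L)$ in *every* charge sector when $\xi$ is away from $m$ and $1-m$. Since $R\ge2\min(a,b)$, it is also $O(1/L)$ on these two lines, for any $q$ in the interior of its allowed range.

For $a,b\asymp L$, Stirling's formula gives
$$\mathbb E[S_1(Q)]=Ls_1(q)-\frac12\ln(2\pi V)-\frac12\big(f+V\partial^2K\big)+O(1/L), \tag{29}$$
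where $Ls_1(q)=kh(a/k)+K$ is the formula of Ref. [12]. The ratio $V/L$ and the quantities $f$ and $V\partial^2K$ depend only on $\xi,m,q$. Equation (29) thus proves the correction $-\frac12\ln L$ and determines the constant that was previously fitted.

### E. Fluctuations

Up to a constant, $X=\sum_j[h(n_j)-gn_j]$ at $w=w_0$, and $\partial_{u_j}X=\mathcal L[v_j]$. Take $F=\phi(X)$ in Eq. (16), divide by $\Lambda$, and apply $\mathcal L$ in the variable $w$. This gives the exact identity
$$\mathbb E\big[(X-\mathcal L[\epsilon D^2])\,\phi(X)\big]=\mathbb E\Big[\frac{d\phi}{dX}\,(\mathcal L\otimes\mathcal L)T\Big].$$

By Eqs. (19) and (22), we may use $\beta=r^{1/4}e^{3|s|/8}$ in Eq. (21), and also $\|D^2\|_2\le C\beta$. The growth of $\beta/R_w$ is at most $e^{7|s|/8}$, which is integrable against $\kappa$. Moreover $|g|\le C\nu^{-1/8}$. Hence both $\mathcal L[\epsilon D^2]$ and $(\mathcal L\otimes\mathcal L)(T-\Sigma)$ have $L^2$ norm at most $C(r/\nu)^{1/4}/R\le C/R$.

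Setting $\sigma^2=(\mathcal L\otimes\mathcal L)\Sigma$, we obtain
$$\Big|\mathbb E\Big[X\phi(X)-\sigma^2\frac{d\phi}{dX}\Big]\Big|\le\frac CR\Big(\|\phi(X)\|_2+\Big\|\frac{d\phi}{dX}\Big\|_2\Big). \tag{30}$$
The choice $\phi=X$ gives ${\rm Var}\,X=\sigma^2+O(1/R)$. The choice $\phi=e^{itX}$ shows that $\psi(t)=\mathbb Ee^{itX}$ obeys
$$\frac{d\psi}{dt}=-\sigma^2t\,\psi+O\Big(\frac{1+|t|}R\Big).$$
Integrating, $\psi(t)=e^{-\sigma^2t^2/2}+O\big((|t|+t^2)/R\big)$.

By Eq. (26), $\|X\|_2\|Y\|_2+\|Y\|_2^2\le C/R$. Adding $Y$ therefore changes the variance by $O(1/R)$. It changes the characteristic function by at most $|t||\mathbb EY|+Ct^2/R$.

Evaluating $\sigma^2$ in Appendix A4, we obtain our second main result. **Define**
$$\boxed{\ \sigma^2=f+f^2+\ln(1-f)+f^2(2\nu-1)\mu+f(1-f)\nu(1-\nu)\mu^2,\ } \tag{31}$$
$$\mu=\ln\frac{d(a+c)}{c(b+d)}-\partial K.$$
**There is an absolute constant $C$ such that, for all $L,\ell,M,Q$ with $a,b\ge1$ and all real $t$,**
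$$\big|{\rm Var}\,S_1(Q)-\sigma^2\big|\le\frac CR,\qquad \big|\mathbb Ee^{it(S_1(Q)-\mathcal S)}-e^{-\sigma^2t^2/2}\big|\le C\,\frac{|t|+t^2}R. \tag{32}$$

In the thermodynamic limit, $\sigma^2$ is a positive function of $\xi,m,q$. Thus $S_1(Q)-\mathcal S$ converges to a Gaussian without any rescaling, even in sectors of exponentially small probability.

Equation (31) has the same form as the asymptotic variance of the unresolved entropy [5,6]. For $\xi\le m\le1/2$, the latter is obtained by replacing $(f,\nu,\mu)$ with $(\xi,m,\ln\frac{1-m}m)$.

### F. Limiting cases

In the typical sector $Q=\ell M/L$, with $\xi\le\min(m,1-m)$, we have $f=\xi$ and $\nu=m$. Expanding Eq. (4) around $ad=bc$ gives
$$\begin{aligned}\mathbb ES={}&L\big[\xi h(m)-\xi-(1-\xi)\ln(1-\xi)\big]-\frac12\ln\big[2\pi Lm(1-m)\xi(1-\xi)\big]\\&-\frac\xi{1-\xi}+\frac{\xi^2}{3(1-\xi)m(1-m)}+O(1/L),\end{aligned}$$
$$\sigma^2=\xi+\xi^2+\ln(1-\xi)-\frac{\xi^3(1-2m)^2}{4(1-\xi)m(1-m)}.$$
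In particular, for $\ell=M=L/2$ and $Q=L/4$,
$$\mathbb ES=\Big(\ln2-\frac12\Big)L-\frac12\ln\frac{\pi L}8-\frac13+O(1/L),\qquad \sigma^2=\frac34-\ln2.$$

An independent check is provided by $a=1$ and $d\to\infty$. After rescaling, the density (2) becomes the Laguerre one. Then $\rho_A(Q)$ has the Schmidt spectrum of a Haar-random vector in $\mathbb C^{b+1}\otimes\mathbb C^{c+1}$. For large $b\asymp c$, our formulae reduce to
$$\mathcal S=\ln(b+1)-\frac{b+1}{2(c+1)}+O(c^{-2}),\qquad \sigma^2\simeq\frac1{2c^2}-\frac b{4c^3}.$$
These are the asymptotic forms of Page's average [1] and of its known variance [23].

### G. The Rényi entropy

Finally, fix $\alpha>0$ with $\alpha\ne1$, and assume $a,b\ge\varepsilon L$. In this subsection constants may depend on $\alpha$ and $\varepsilon$. Consider the measure
$$d\varrho=\frac L{2\pi}\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}\;du,\qquad \lambda=n(u)\in[\lambda_-,\lambda_+],$$
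where $\lambda_\pm=[\sqrt{m(1-\xi)}\pm\sqrt{\xi(1-m)}]^2$. It has mass $k$ and satisfies $\int n(u+w)\,d\varrho=N_*(w)$, as computed in the Appendix of Ref. [12]. Define
$$\Omega_\alpha(w)=\int\ln(1+e^{\alpha u+w})\,d\varrho-aw,\qquad \Psi_\alpha=\Omega_\alpha(w_\alpha)-\frac12\ln[2\pi\Omega_\alpha''(w_\alpha)],$$
where $w_\alpha$ minimizes $\Omega_\alpha$. The density of $\varrho/L$ is $O(e^{-|u|/2})$. Hence $w_\alpha=O(1)$, and $\Omega_\alpha''\asymp L$ within unit distance of $w_\alpha$.

Let $\phi$ be real on the real axis and analytic in a strip around it. Suppose that it approaches constants at both ends at the rate $e^{-\gamma|{\rm Re}\,u|}$, with $\gamma=\min(\alpha,1)$. Write $\Delta\phi=\sum_j\phi(u_j)-\int\phi\,d\varrho$.

After subtracting a constant and a multiple of $n(u)$, we may assume that $\phi$ decays. The function $n$ is $2\pi i$-periodic and has a pole of unit residue at $i\pi$. For small $\eta>0$, the residue theorem therefore gives
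$$\Delta\phi=\frac1\pi\,{\rm Im}\int ds\,\phi(-s+i\eta)\,D\big(s+i(\pi-\eta)\big).$$
By Eq. (19), which does not use $a\le b$, we have $\|\Delta\phi\|_p\le C$ and
$$|\mathbb E\Delta\phi|\le C\int ds\,e^{-\gamma|s|}\min(1,e^{|s|/2}/L)\le C(L^{-1}+L^{-2\alpha}\ln L). \tag{33}$$

Now $(1-\alpha)S_\alpha=\ln Z_\alpha-\alpha\ln Z_1$, where $Z_\alpha=\sum_{|I|=a}\exp(\alpha\sum_{j\in I}u_j)$. Let $\hat\Omega_\alpha$ be $\Omega_\alpha$ with the integral replaced by the sum over the $u_j$. Equation (8), applied to the numbers $\alpha u_j$, gives
$$\ln Z_\alpha=\hat\Omega_\alpha-\tfrac12\ln(2\pi\hat\Omega_\alpha'')+O(1/\hat\Omega_\alpha''),$$
evaluated at the minimum of $\hat\Omega_\alpha$.

Let $A_3$ be the supremum of $|\hat\Omega_\alpha'-\Omega_\alpha'|+|\hat\Omega_\alpha''-\Omega_\alpha''|$ over $|w-w_\alpha|\le1$. Applying the bound on $\Delta\phi$ to the $w$-derivatives of $\ln(1+e^{\alpha u+w})$ gives $\|A_3\|_p\le C$. When $A_3/L$ is small, the minimum is displaced by $O(A_3/L)$, and
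$$\ln Z_\alpha=\Psi_\alpha+(\hat\Omega_\alpha-\Omega_\alpha)(w_\alpha)+O\big((1+A_3^2)/L\big).$$
The same holds for $\alpha=1$. The complementary event has probability $O(L^{-p})$ for every $p$, and is negligible because $0\le S_\alpha\le L$.

Applying Eq. (33) to $\phi=\ln(1+e^{\alpha u+w_\alpha})-\alpha\ln(1+e^{u+w_1})$, we conclude that
$$\mathbb E[S_\alpha(Q)]=\frac{\Psi_\alpha-\alpha\Psi_1}{1-\alpha}+O(L^{-1}+L^{-2\alpha}\ln L),\qquad {\rm Var}\,S_\alpha(Q)=O(1). \tag{34}$$
The extensive part is the prediction of Ref. [12]. The logarithmic term is $-\frac12\ln L$ for every $\alpha$.

## IV. Conclusions

We have determined the average SR entanglement entropy of random fermionic Gaussian states, its variance and its limiting distribution, with errors of order $1/R$ and no self-averaging assumption. The proof rests on two positivity properties. Positivity of the terms in Eq. (6) controls the projection onto a charge sector, and the absence of cancellations in $\Phi_y(N)$ controls the spectral fluctuations.

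Unlike Page's formula, Eq. (27) is not an identity at finite size, and we have not computed the constant $C$. The error bound tends to zero unless both $a$ and $d$, or both $b$ and $c$, stay bounded. In those corners, we expect large systems to be described by a non-Gaussian functional of the hard-edge Bessel process, which remains to be studied. Another open problem is to extend the calculation to real Gaussian states, for which the loop equation contains an additional term.

## Appendix A: Details on analytic derivations

We use the abbreviations
$$\delta=ad-bc,\qquad e_3=abcd/V,\qquad \Xi=(a+b)(a+c)(b+d)(c+d)=\delta^2+Le_3.$$
At $x=b,\,c,\,-a,\,-d$, the function $e_3-\delta x$ takes the respective values
$$c(a+b)(b+d),\quad b(a+c)(c+d),\quad d(a+b)(a+c),\quad a(b+d)(c+d). \tag{A1}$$

### 1. The functions $G_*$ and $H_*$

Equation (10) gives $G_*(w_0)=-\int_{-a}^bdx\,\ln(1-e^{-|w(x)-w_0|})$. The argument of the logarithm is
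$$\frac{|x|(e_3-\delta x)}{bc\,P_+(x)}\quad(x>0),\qquad \frac{|x|(e_3-\delta x)}{ad\,P_-(x)}\quad(x<0).$$
Integrating the logarithms of the linear factors and using Eq. (A1), we get
$$\begin{aligned}G_*(w_0)={}&kh(a/k)+(b-c)\ln c+(a-d)\ln d+(a+c)\ln(a+c)+(b+d)\ln(b+d)\\&+\frac k\delta\big\{c(b+d)\ln[c(b+d)]-d(a+c)\ln[d(a+c)]\big\}.\end{aligned}$$
Since $\delta+kc=a(c+d)$ and $kd-\delta=b(c+d)$, this equals $kh(a/k)+K$.

The same calculation applies at any real $w$, with $(a_w,b_w,c_w,d_w)$ in place of $(a,b,c,d)$. Therefore
$$2H_*(w_0)=1+V\partial^2[kh(a/k)+K]=f+V\partial^2K.$$
With $\tau=\ln\frac{d(a+c)}{c(b+d)}$, the derivatives of $K$ are
$$\partial K=\frac{\Xi\tau}{\delta^2}-\frac{(c+d)e_3}{cd\,\delta},$$
$$\partial^2K=-\frac{2L\Xi\tau}{\delta^3}+\frac{(c+d)(\Xi+Le_3)}{cd\,\delta^2}-\frac{c+d}\delta\Big[\frac{(b+d)(d-a)}{d^2}-\frac{(a+c)(c-b)}{c^2}\Big].$$

To bound $\partial^2K$, we use the representation
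$$K=-ab(c+d)\int_0^1\frac{(1-t)\,dt}{(c+ta)(d+tb)},$$
which is also regular at $\delta=0$. Partial fractions and differentiation give
$$\partial^2K=2\int_0^1dt\,\frac{(1-t)(c+d)}{c+d+tk}\Big[\frac{(a+c)(c-b+tk)}{(c+ta)^3}+\frac{(b+d)(d-a+tk)}{(d+tb)^3}\Big].$$
The prefactor lies in $[0,1]$. The first term in brackets lies between $0$ and $(a+c)/(c+ta)^2$, whose integral is $1/c$. The second is treated in the same way. Hence $0\le V\partial^2K\le2f$, which completes Eq. (12).

### 2. The kernel $\Sigma$

Let $x_i=x(w_i)$, and define
$$\mathcal B(x_1,x_2)=\frac{P_+(x_1)P_-(x_2)-P_+(x_2)P_-(x_1)}{x_1-x_2}=e_3-\delta(x_1+x_2)-Lx_1x_2.$$
With $N_*$ in place of $N$, the bracket in Eq. (20) becomes $a+x_2+(\delta+Lx_1)P_+(x_2)/\mathcal B$. Its derivative with respect to $x_2$ is
$$\frac{\mathcal B(x_1,-a)\,\mathcal B(x_1,-d)}{\mathcal B^2}=\frac{\Xi\,P_+(x_1)}{\mathcal B^2}.$$
Using $\Lambda=P_+/W_*$, we find
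$$\Sigma(w_1,w_2)=\frac{\Xi\,W_*(w_1)W_*(w_2)}{\mathcal B(x_1,x_2)^2}. \tag{A2}$$
On the diagonal $\mathcal B=P_+P_-/W_*$, so that $\Sigma(w,w)=f_w(1-f_w)\nu_w(1-\nu_w)$.

### 3. An a priori bound on $S$

Conditioning on the particle number cannot increase the average entropy, so $\mathcal PS\le G(\hat w)$. The mode property [22] and Markov's inequality give $\mathcal P\ge1/(4a)$. It thus suffices to prove $\|G(\hat w)\|_p\le CR$.

The function $U(w)=\sum_jn_j\ln(e/n_j)$ satisfies $G\le U\le G+N$ and $0\le U'\le U$. Hence
$$G(\hat w)\le U(w_0)\,e^{(\hat w-w_0)_+}.$$
Equations (14), (15) and (23) give $\|U(w_0)\|_p\le CR$.

Set $Z=N_*(\hat w)$. For $2a\le y<k$, the event $Z>y$ implies $|D|>y/2$ at the deterministic point $N_*^{-1}(y)$. By Eq. (19), $\|Z\|_p\le Ca$ for every $p$.

If $Z\ge k/2$, then $G(\hat w)\le k\le2Z$. Otherwise, Eq. (13) gives $(\ln N_*)'\ge1/4$ for all $w\le\hat w$, so that $e^{(\hat w-w_0)_+}\le\max(1,(Z/a)^4)$. The claim follows from Hölder's inequality.

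### 4. The variance

In terms of $\zeta=\sqrt\Xi\,x/(e_3-\delta x)$, Eq. (A2) reads
$$\Sigma=-\partial_{w_1}\partial_{w_2}\ln[1-\zeta(w_1)\zeta(w_2)].$$
By Eq. (A1), $\zeta$ increases with $x$ and maps $-d,-a,b,c$ to $-1/\zeta_-,\,-\zeta_-,\,\zeta_+,\,1/\zeta_+$, so that $\zeta_\pm\le1$. With $\varsigma=\zeta'(w_0)$, one finds
$$\varsigma^2=f(1-f)\nu(1-\nu),\qquad \varsigma\zeta_+=f(1-\nu),\qquad \varsigma\zeta_-=f\nu.$$

The sequence $\big(j^{-1/2}(\zeta^j)'\big)_{j\ge1}$ is a smooth $\ell^2$-valued function of $w$. Its squared norm is $\Sigma(w,w)$, which is bounded. Integrating by parts in Eq. (24), we therefore have $\sigma^2=\sum_{j\ge1}t_j^2/j$, with
$$t_j=\int_0^\infty ds\,\frac{(\zeta^j)'(w_0+s)-(\zeta^j)'(w_0-s)}{e^s-1}-g\,(\zeta^j)'(w_0).$$

Comparing zeros and poles, we get, at the point $w_0\pm s$,
$$\frac1{e^s-1}=\varsigma\Big(|\zeta|+\frac1{|\zeta|}-\zeta_\pm-\frac1{\zeta_\pm}\Big).$$
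The integrals are now elementary:
$$t_1=\varsigma\big[\mu-\tfrac12(\zeta_+^2-\zeta_-^2)\big],\qquad t_j=\varsigma\big[\psi_j(\zeta_+)-\psi_j(-\zeta_-)\big]\quad(j\ge2).$$
Here $\psi_j(x)=\frac{x^{j-1}}{j-1}-\frac{x^{j+1}}{j+1}$, and we used $\mu=\ln(\zeta_+/\zeta_-)-g$. Since $t_2>0$, the variance is positive.

The series is summed with
$$\sum_{j\ge2}\frac{\psi_j(x)\psi_j(y)}j=\frac{xy}2-\frac{x^2y^2}4-(x-y)^2\,\varpi(xy),$$
$$\varpi(t)=\sum_{j\ge2}\frac{t^{j-1}}{j(j^2-1)}=\frac34-\frac1{2t}-\frac{(1-t)^2}{2t^2}\ln(1-t).$$
The terms quartic in $\zeta_\pm$ cancel against those from $t_1^2$, leaving
$$\sigma^2=\varsigma^2\mu^2-f^2(1-2\nu)\mu+f^2\big[\tfrac12+2\varpi(-\zeta_+\zeta_-)\big].$$
Substituting $\zeta_+\zeta_-=f/(1-f)$ gives Eq. (31).
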